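# BSDEs with memory without monotonicity: the Feynman–Kac formula and a critical dimension for comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Yong and Zhang introduced BSDEs with memory. They proved a comparison theorem and a viscosity Feynman–Kac formula under a monotonicity condition on the memory term. We prove the Feynman–Kac formula, with uniqueness, without that condition, for systems, state-dependent degenerate diffusions and measure-valued kernels. We then study when comparison holds for uniformly elliptic diffusions in $\mathbb R^n$. For $n\le3$ it holds with no sign condition, provided the memory is weak or fades quickly, and it can hold on all time horizons. For $n\ge4$ it holds if and only if the memory term is monotone. In every dimension we identify exactly the kernels for which weak memory of arbitrary sign preserves comparison.

## 1. Introduction

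Let $W$ be a $d$-dimensional Brownian motion, and let $X=X^{t,x}$ solve
$$dX_s=b(s,X_s)\,ds+\sigma(s,X_s)\,dW_s,\qquad X_t=x\in\mathbb R^n .$$
Put $L=\frac12\operatorname{tr}(\sigma\sigma^\top D^2)+b\cdot\nabla$. Let $M$ be a finite $\mathbb R^{k\times m}$-valued Borel measure on $(0,T)$, with variation measure $\mu=|M|$ of total mass $\|\mu\|$. For $u:[0,T]\times\mathbb R^n\to\mathbb R^m$ set
$$\mathcal Mu(t,x)=\int_{(0,T-t)}M(dr)\,u(t+r,x).$$
We study the parabolic equation with memory
$$\partial_tu+Lu+g(t,x,u,\nabla u\,\sigma,\mathcal Mu)=0,\qquad u(T,\cdot)=h. \tag{1}$$
The associated BSDE with memory is the following family, indexed by $(t,x)$:
$$\begin{cases}dY^{t,x}_s=-g\big(s,X_s,Y^{t,x}_s,Z^{t,x}_s,\mathcal Mu(s,X_s)\big)ds+Z^{t,x}_sdW_s,\\ Y^{t,x}_T=h(X_T),\qquad u(t,x)=Y^{t,x}_t .\end{cases} \tag{2}$$

### 1.1 Previous results

Equation (2) is due to Wang, Yong and Zhang [1], whose results on it are the best known to me. They take $d=1$, $b=0$, $\sigma=\sigma(t)$, and a kernel with a Lipschitz density. Their $g$ and $h$ are Lipschitz, with $h$ and $g(\cdot,\cdot,0,0,0)$ bounded. They prove well-posedness (Theorem 4.1) and show that $u$ is a classical solution for smooth data (Theorem 5.2). They then assume in addition that
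$$m=k=1,\qquad M\ge0,\qquad g\text{ is nondecreasing in its last argument}. \tag{3}$$
Under (3) they prove comparison (Theorems 4.3 and 6.6) and show that $u$ is the unique viscosity solution of (1) (Theorem 6.7).

Related positivity results also impose sign or structure conditions.

- The maximum principle in [17] assumes a nonnegative kernel.
- For linear Volterra equations there are criteria based on Bernstein functions [13, 16]. These can be weakened in one space dimension.
- For delay equations in which the past history is prescribed freely, a sign condition is necessary in every dimension [7]. Equation (1) has no free history, and the answer turns out to be different.

### 1.2 The Feynman–Kac formula

Let $\rho_p(x)=(1+|x|^2)^{p/2}$. Let $\mathcal B_p$ be the space of Borel functions of $x$, or of $(t,x)$, bounded by a multiple of $\rho_p$. Put $\mathcal B=\bigcup_{p\ge1}\mathcal B_p$. Fix $\ell\ge1$.

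**(A)** The maps $b,\sigma,g$ are Borel. The maps $b,\sigma$ are $\ell$-Lipschitz in $x$ and bounded at $x=0$. The functions $h$ and $g(\cdot,\cdot,0,0,0)$ lie in $\mathcal B$, and
$$|g(t,x,y,z,q)-g(t,x,y',z',q')|\le \ell|y-y'|+\ell|z-z'|+|q-q'|.$$
The last Lipschitz constant is normalized to $1$ by rescaling $M$.

**(C)** The maps $b,\sigma,g,h$ are continuous, and $\mu$ has finitely many atoms. The component $g_i$ depends on $z$ only through its $i$-th row. For each $R$ there is a modulus of continuity $\omega_R$ such that
$$|g(t,x,y,z,q)-g(t,x',y,z,q)|\le\omega_R\big(|x-x'|(1+|z|)\big)\quad\text{if }|x|,|x'|,|y|,|q|\le R. \tag{4}$$

Continuity in $t$ is not listed in [1], but it is used in the last step of the proof of Theorem 6.3 there.

A *solution of (2)* is a family of square-integrable adapted solutions for which $u$ is deterministic and lies in $\mathcal B$.

A continuous $v\in\mathcal B$ is a *viscosity subsolution* of (1) if $v(T,\cdot)\le h$ and
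$$(\partial_t\varphi+L\varphi)(t,x)+g_i\big(t,x,v(t,x),(\nabla\varphi\,\sigma)(t,x),\mathcal Mv(t,x)\big)\ge0$$
whenever $\varphi$ is smooth, $v_i-\varphi$ has a local maximum at $(t,x)$, $0<t<T$, and $T-t$ is not an atom of $\mu$. Supersolutions are defined symmetrically, and a solution is both.

Keeping $v$ in the nonlocal term follows the treatment of jump equations by Hamadène and Morlais [8]. Under (3), this definition agrees with that of [1]; see Remark 5.

For $m=1$, call $(g,M)$ **order preserving** if the following holds. For all $f_1\ge f_2$ and $h_1\ge h_2$ in $\mathcal B$, the solutions of (2) with data $(g+f_i(t,x),h_i)$ satisfy $u_1\ge u_2$.

**Theorem 1.** *Assume (A).*

*(a) Equation (2) has a unique solution, and $Y^{t,x}_s=u(s,X^{t,x}_s)$.*

*(b) If (C) holds, then $u$ is the unique viscosity solution of (1).*

*(c) If (C) holds, $m=1$ and $(g,M)$ is order preserving, then every viscosity subsolution lies below every viscosity supersolution.*

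Part (b) removes all three requirements in (3) from [1, Theorem 6.7]. It needs no ellipticity and no smallness.

### 1.3 Comparison

The main new results concern comparison. Here $m=1$, and we use the following condition.

**(E)** $d=n$, $\sigma$ is continuous, $|b|\le\ell$, and $\ell^{-1}I\le\sigma\sigma^\top\le\ell I$.

**Theorem 2 (comparison without a sign condition).** *There are constants $\Lambda,\varepsilon_0>0$, depending only on $n$ and $\ell$ and not on $T$, with the following property. Assume (E), and suppose that for some $\tau\in(0,1]$*
$$\kappa:=\sup_{0<\theta\le T}\ (\theta\wedge\tau)\int_{(0,\theta)}e^{\Lambda r/\tau}\Big(1-\frac r\theta\Big)^{1-n/2}\mu(dr)\le\varepsilon_0. \tag{5}$$
*If $(g_1,h_1)$ and $(g_2,h_2)$ satisfy (A), $g_1\ge g_2$ and $h_1\ge h_2$, then $u_1\ge u_2$. In particular, $(g,M)$ is order preserving for every $g$ as in (A).*

For $n\le3$, condition (5) holds for every bounded density on a short horizon. It also holds on every horizon for densities with sufficiently fast exponential decay. See Section 8.

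Call $(g,M)$ **monotone** if, for all $t<T$ and all $x,y,z$, the map
$$\psi\longmapsto g\Big(t,x,y,z,\int_{(0,T-t)}\psi\,dM\Big)$$
is nondecreasing on bounded Borel functions $\psi$. Condition (3) implies this.

**Theorem 3 (monotonicity is necessary for $n\ge4$).** *Assume (A).*

*(a) If $(g,M)$ is monotone, then it is order preserving.*

*(b) Assume also (E), $n\ge4$, and that $\nabla_qg$ exists and is jointly continuous. If $(g,M)$ is order preserving, then it is monotone.*

**Theorem 4 (exact criterion).** *Let $b,\sigma$ satisfy (A) and (E). For a finite positive measure $\nu$ on $(0,T)$, the following are equivalent.*

*(i) $\displaystyle\sup_{0<\theta\le T}\theta^{n/2}\int_{(0,\theta)}(\theta-r)^{1-n/2}\nu(dr)<\infty$.*

*(ii) There is $\varepsilon>0$ such that $(g,M)$ is order preserving for every $g$ as in (A) and every $M$ with $|M|\le\varepsilon\nu$.*

*(iii) There is $\varepsilon>0$ such that, for $g=q$ and $M=-\varepsilon\nu$, one has $u\ge0$ for every bounded smooth $h\ge0$.*

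This gives three regimes.

| Dimension | Measures $\nu$ satisfying (i)–(iii) |
|---|---|
| $n=1,2$ | all finite measures |
| $n=3$ | exactly those in (i); these include $r^{-\delta}dr$ for $\delta<1$, and none has an atom |
| $n\ge4$ | only $\nu=0$ |

The threshold has a simple source. Each use of the memory makes the diffusing particle rest for a time $r$. If it moves for only a time $a=\theta-r$, its density can exceed the usual one by a factor of order $a^{-n/2}$. The possible starting times of the rest fill an interval of length $a$. Finally, $a^{1-n/2}$ is integrable at $0$ exactly when $n\le3$. This is consistent with the term of order $\Delta^{-2}$ in the flow decomposition of Wang, Zhang and Zuazua [15].

## 2. Standard facts

Let $b,\sigma$ be as in (A). Then $\mathbb E\rho_p(X^{t,x}_s)^2\le C\rho_p(x)^2$. We use three facts about equations without memory.

**(S1) Markovian BSDEs** [6, Sections 2 and 4, in particular Theorem 4.1]. Let $F(t,x,y,z)$ be Borel and Lipschitz in $(y,z)$, with $F(\cdot,\cdot,0,0),h\in\mathcal B_p$. The BSDE with generator $F(s,X_s,y,z)$ and terminal value $h(X_T)$ has a unique square-integrable solution, and
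$$\mathbb E\Big[\sup_s|Y_s|^2+\int_t^T|Z_s|^2ds\Big]\le C\rho_p(x)^2 .$$
There are Borel functions $U$, called the *value function*, and $\zeta$, independent of $(t,x)$, such that $Y_s=U(s,X_s)$ a.s. and $Z_s=\zeta(s,X_s)$ $ds\otimes d\mathbb P$-a.e. For a second generator $F'$ with the same terminal value,
$$|U-U'|^2(t,x)\le C\,\mathbb E\int_t^T|F-F'|^2(s,X_s,Y'_s,Z'_s)\,ds, \tag{6}$$
where $C$ depends only on $T$ and the Lipschitz constant.

For a scalar linear generator $c_sy+\beta_s\cdot z+f_s$ with $c,\beta$ bounded,
$$Y_t=\mathbb E_t\Big[\Gamma_TY_T+\int_t^T\Gamma_sf_s\,ds\Big],\qquad \Gamma_s=\exp\Big(\int_t^s\big(c-\tfrac12|\beta|^2\big)dr+\int_t^s\beta\cdot dW\Big). \tag{7}$$

**(S2) Viscosity solutions** [3, 10, 11]. On a compact time interval, suppose also that $b,\sigma,F,h$ are continuous. Then $U$ is continuous, and for $m=1$ it is a viscosity solution of
$$\partial_tU+LU+F(t,x,U,\nabla U\sigma)=0 .$$
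Suppose moreover that $F$ satisfies (4). Then a continuous subsolution in $\mathcal B$ lies below a continuous supersolution in $\mathcal B$ whenever it does so at the terminal time.

The last statement reduces to [5, Theorem 8.2] on large balls. One adds $\varepsilon e^{\lambda(T-t)}\rho_{p+1}$, with $\lambda$ large, to the supersolution, and makes the usual exponential change of unknown and truncation in $y$.

**(S3) Gaussian bounds** ([2]; in this form, [9, Theorem 1.2(i)]). Let $G_a$ be the centered Gaussian density with covariance $aI$. Let $\sigma$ satisfy (A) and (E), and take any bounded Borel drift. The corresponding SDE is weakly well posed, and its transition density satisfies
$$A^{-1}G_{\alpha(s-t)}(x-y)\le p(t,x;s,y)\le A\,G_{(s-t)/\alpha}(x-y),\qquad 0<s-t\le1 .$$
The constants $A\ge1$ and $\alpha\in(0,1)$ depend only on $n$, $\ell$ and the bound on the drift. In [9] the Gaussians are centered along a flow. For bounded drift this flow moves by $O(s-t)$, which only changes the constants.

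## 3. Proof of Theorem 1

**(a)** Take any $p$ with $h,\,g(\cdot,\cdot,0,0,0)\in\mathcal B_p$. Give $\mathcal B_p$ the complete norm
$$\|v\|_{p,\lambda}=\sup_{t,x}e^{\lambda t}|v(t,x)|/\rho_p(x).$$
For $v\in\mathcal B_p$, let $\Psi v\in\mathcal B_p$ be the value function for the terminal value $h$ and the generator
$$F^v(t,x,y,z)=g(t,x,y,z,\mathcal Mv(t,x)).$$
For $\lambda>0$ we have $|\mathcal Mv(s,x)|\le\|\mu\|e^{-\lambda s}\rho_p(x)\|v\|_{p,\lambda}$. Hence (6) gives
$$\|\Psi v-\Psi v'\|_{p,\lambda}^2\le C\|\mu\|^2\lambda^{-1}\|v-v'\|_{p,\lambda}^2 .$$
Thus $\Psi$ is a $\frac12$-contraction for a large $\lambda$, which can be chosen independently of $h$ and $g(\cdot,\cdot,0,0,0)$. Solutions of (2) correspond exactly to fixed points of $\Psi$. Since $p$ may be taken arbitrarily large, (a) follows. We also obtain
$$\|u-v\|_{p,\lambda}\le2\|\Psi v-v\|_{p,\lambda}\qquad\text{for all }v\in\mathcal B_p. \tag{8}$$

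**(b)** The times $T-r$, with $r$ an atom of $\mu$, cut $(0,T)$ into finitely many open intervals. Let $v\in\mathcal B$ be continuous. By dominated convergence, $\mathcal Mv$ is continuous on each of the corresponding strips and extends continuously to its closure. Using this extension changes the generator only at the endpoints, so it does not change the BSDE. Also, $F^v$ satisfies (4), because $\mathcal Mv$ is locally uniformly continuous in $x$.

We can therefore apply (S2) on successive intervals, starting from $T$. In particular, $\Psi$ preserves the closed subspace of continuous functions in $\mathcal B_p$. So $u$ is continuous.

For a continuous $v\in\mathcal B$, consider the scalar generators
$$F_i(t,x,z_i)=g_i(t,x,v(t,x),z_i,\mathcal Mv(t,x)).$$
By (S2), $v$ is a viscosity solution of (1) if and only if each $v_i$ is the value function for $(F_i,h_i)$. Stacking these $m$ scalar BSDEs shows that this holds if and only if $Y^{t,x}_s=v(s,X^{t,x}_s)$ solves (2) for some $Z$. By (a), that is equivalent to $v=u$.

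**(c)** We use penalization, as in Peng [12]. Let $v$ be a supersolution, and enlarge $p$ so that $v\in\mathcal B_p$. Let $v_N$ be the value function with terminal value $v(T,\cdot)$ and generator
$$F^v(t,x,y,z)+N(v(t,x)-y).$$
The function $v$ is a supersolution of the corresponding equation without memory. So (S2), applied on successive intervals, gives $v_N\le v$.

Linearize $F^v$ in $(y,z)$ around $(0,0)$ and apply (7). This gives
$$v_N(t,x)=\int\mathbb E[\Gamma_sv(s,X_s)]\,\pi_N(ds)+\mathbb E\int_t^Te^{-N(s-t)}\Gamma_sF^v(s,X_s,0,0)\,ds,$$
where
$$\pi_N(ds)=Ne^{-N(s-t)}1_{(t,T)}(s)\,ds+e^{-N(T-t)}\delta_T(ds).$$
The coefficients of $\Gamma$ are bounded by $\ell$, so $\mathbb E|\Gamma_s-1|^2\le C(s-t)$ uniformly in $N$. The measure $\pi_N$ is a probability measure with $\int(s-t)\,\pi_N(ds)\le1/N$. Since $v$ is continuous, it follows that $|v_N|\le C\rho_p$ and that $v_N\to v$ locally uniformly. Hence $\|v_N-v\|_{p+1,\lambda}\to0$ for every $\lambda$.

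Put $f_N=N(v-v_N)\ge0$. Let $\Psi_N$ be the map of part (a) for the data $(g+f_N,v(T,\cdot))$, and let $u_N$ be its fixed point. By construction, $\Psi_Nv=v_N$. By (8) in $\mathcal B_{p+1}$, with $\lambda$ independent of $N$, we get $u_N\to v$.

Order preservation gives $u_N\ge u$, so $v\ge u$. In the same way, every subsolution lies below $u$. ∎

**Remark 5.** In [1], a test function must lie above $v$ globally, and $\mathcal M\varphi$ replaces $\mathcal Mv$.

A subsolution in that sense is always one in ours. Indeed, suppose $v-\varphi$ has a local maximum equal to $0$ at $(t,x)$. Choose smooth $\psi_j$ with $v\le\psi_j\le v+1/j$. Choose cutoffs $0\le\chi_j\le1$ that equal $1$ near $(t,x)$ and whose supports shrink to that point. For large $j$, the function $\varphi_j=\chi_j\varphi+(1-\chi_j)\psi_j$ lies above $v$ and equals $\varphi$ near $(t,x)$. Also $\varphi_j\to v$ uniformly, so our inequality follows in the limit.

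Under (3), the converse holds at interior times because $\mathcal M\varphi\ge\mathcal Mv$. Without (3), the definition has to be changed. For $g=-q$ and $M(dr)=dr$, raising a test function at later times violates the inequality of [1], even for a classical solution.

## 4. Linearization

From now on $m=1$, and $v(t)$ means $v(t,\cdot)$. Let $u_i$ solve (2) with data $(g_i,h_i)$, for $i=1,2$, and let $\zeta_i$ be given by (S1). Put $w=u_1-u_2$.

There are Borel functions $c,\beta,D$ of $(t,x)$, with $|c|,|\beta|\le\ell$ and $|D|\le1$, such that
$$\begin{aligned}g_1(u_1,\zeta_1,\mathcal Mu_1)-g_1(u_2,\zeta_2,\mathcal Mu_1)&=cw+\beta\cdot(\zeta_1-\zeta_2),\\ g_1(u_2,\zeta_2,\mathcal Mu_1)-g_1(u_2,\zeta_2,\mathcal Mu_2)&=D\cdot\mathcal Mw .\end{aligned} \tag{9}$$
Here the arguments $(t,x)$ are suppressed. Put
$$f=(g_1-g_2)(u_2,\zeta_2,\mathcal Mu_2),\qquad \gamma(t,x,r)=D(t,x)\cdot\frac{dM}{d\mu}(r),$$
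so that $|\gamma|\le1$.

Let $\Gamma$ be as in (7), with coefficients $c(s,X_s)$ and $\beta(s,X_s)$. Define
$$Q_{t,s}\phi(x)=\mathbb E[\Gamma_s\phi(X^{t,x}_s)].$$
These operators are positive and satisfy $Q_{t,s}\rho_p\le C\rho_p$. The Markov property gives $Q_{t,s}Q_{s,s'}=Q_{t,s'}$. Define also
$$Vv(t)=\int_t^TQ_{t,s}v(s)\,ds,\qquad Kv(t,x)=\int_{(0,T-t)}\gamma(t,x,r)\,v(t+r,x)\,\mu(dr),$$
and let $\bar K$ be $K$ with $\gamma$ replaced by $1$. Formula (7) gives
$$w=Q_{\cdot,T}(h_1-h_2)+Vf+VKw. \tag{10}$$
Here $V|f|\in\mathcal B$, by (S1) and the Cauchy–Schwarz inequality.

By induction on $j$,
$$(V\bar K)^j\rho_p(t,x)\le\frac{(C\|\mu\|(T-t))^j}{j!}\,\rho_p(x). \tag{11}$$
Hence (10) has exactly one solution in $\mathcal B$, namely
$$w=\sum_{j\ge0}(VK)^j\big(Q_{\cdot,T}(h_1-h_2)+Vf\big). \tag{12}$$

**Proof of Theorem 3(a).** More generally, let $(g_1,M)$ be monotone, $g_1\ge g_2$ and $h_1\ge h_2$. Then
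$$Kw\ge g_1\big(u_2,\zeta_2,\mathcal M(u_1\wedge u_2)\big)-g_1(u_2,\zeta_2,\mathcal Mu_2)\ge-\bar Kw^- .$$
So (10) gives $w^-\le V\bar Kw^-$. Iterating and using (11) gives $w^-=0$. ∎

In Sections 5–7 we assume (E). Let $H_a$ denote convolution with $G_a$, with $H_0$ the identity. Inequalities between operators are understood on nonnegative functions.

Girsanov's theorem and (S3), applied with the drift $b+\sigma\beta$, give Gaussian bounds for $Q_{t,s}$ when $s-t\le1$. The potential $c$ contributes a factor between $e^{-\ell}$ and $e^{\ell}$. Composing at most $1+s-t$ such bounds gives
$$A^{-(1+s-t)}H_{\alpha(s-t)}\le Q_{t,s}\le A^{1+s-t}H_{(s-t)/\alpha},\qquad 0\le t\le s\le T. \tag{13}$$
Here $A\ge1$ and $\alpha\in(0,1)$ depend only on $n$ and $\ell$.

## 5. Proof of Theorem 2

We bound the memory perturbation relative to $Q$ itself, as is done for Schrödinger perturbations in [4]. The two Gaussians in (13) have different variances, so (13) does not give such a bound directly. The next lemma uses the time skipped by the memory to make up the difference.

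**Lemma 6 (deleting a time interval).** *Let $0\le t\le s<s+r\le S\le T$, and suppose $\theta:=S-t>r$. Then*
$$Q_{t,s}\,Q_{s+r,S}\le A^{3+2\theta}\Big(1-\frac r\theta\Big)^{-n/2}Q_{t,S}.$$

*Proof.* For $0<a\le a'$ we have $H_a\le(a'/a)^{n/2}H_{a'}$.

Suppose first that $\theta-r\le\alpha^2\theta$. Then (13) gives
$$\begin{aligned}Q_{t,s}Q_{s+r,S}&\le A^{2+\theta}H_{(\theta-r)/\alpha}\le A^{2+\theta}\Big(\frac{\alpha^2\theta}{\theta-r}\Big)^{n/2}H_{\alpha\theta}\\&\le A^{3+2\theta}\Big(\frac{\alpha^2\theta}{\theta-r}\Big)^{n/2}Q_{t,S}.\end{aligned} \tag{14}$$

Otherwise, $\theta':=r/(1-\alpha^2)$ lies in $(r,\theta)$. Choose an interval $[t',S']$ of length $\theta'$ with
$$[s,s+r]\subset[t',S']\subset[t,S].$$
Since $\theta'-r=\alpha^2\theta'$, inequality (14) applies on $[t',S']$ and gives
$$Q_{t',s}Q_{s+r,S'}\le A^{3+2\theta}Q_{t',S'}.$$
Compose with $Q_{t,t'}$ on the left and with $Q_{S',S}$ on the right. ∎

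We now fix the constants of Theorem 2:
$$e^\Lambda=4A^2,\qquad \varepsilon_0=\frac1{48A^7}.$$

**Lemma 7.** *Assume (5). Let $0<S\le T$ and $0\le\phi\in\mathcal B$. Let $w=w^{S,\phi}\in\mathcal B$ be the solution on $[0,S]$ of*
$$w(t)=Q_{t,S}\phi+\int_t^SQ_{t,s}\int_{(0,S-s)}\gamma(s,\cdot,r)\,w(s+r)\,\mu(dr)\,ds. \tag{15}$$
*Then $w\ge0$.*

*Proof.* The solution exists and is unique by (11). We show that it loses at most a fixed factor on each time block, in the spirit of the exponential ordering for delay equations [14].

Put $t_i=S-i\tau$. For those $i\ge0$ with $t_i>0$, put
$$I_i=[t_{i+1},t_i]\cap[0,S],\qquad \Phi_i(t)=Q_{t,t_i}w(t_i)\quad(0\le t\le t_i).$$
We prove by induction that
$$w(t_i)\ge0,\qquad |w-\Phi_i|\le\tfrac12\Phi_i\ \text{ on }I_i. \tag{16}$$
This implies the lemma.

Assume (16) for all indices $j<i$. We have $w(t_0)=\phi\ge0$, and $w(t_{j+1})\ge\frac12\Phi_j(t_{j+1})\ge0$ for $j<i$. Hence $w(t_i)\ge0$, and
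$$0\le\Phi_j\le2^{i-j}\Phi_i\quad\text{on }I_i,\qquad j\le i. \tag{17}$$
For $t\in I_i$ and $j\le i$, define
$$R_jv(t)=\int_t^{t_i}\!\!\int 1_{\{t_{j+1}\le s+r<t_j\}}\,Q_{t,s}v(s+r)\,\mu(dr)\,ds .$$
This involves only the values of $v$ on $I_j$. Restarting (15) at time $t_i$ gives
$$|w-\Phi_i|\le\sum_{j\le i}R_j|w|\quad\text{on }I_i. \tag{18}$$

Fix $t\in I_i$ and $j\le i$. Put $l=i-j$ and $\theta=t_j-t$. Then $\theta\le(l+1)\tau\le l+1$, and so $\theta\le(l+1)(\theta\wedge\tau)$.

In the integral defining $R_j$ we have $(l-1)\tau\le r<\theta$. For fixed $r$, the variable $s$ ranges over a set of length at most $\theta-r$. Lemma 6 therefore gives
$$\begin{aligned}R_j\Phi_j(t)&\le A^{3+2\theta}\,\theta\int_{(0,\theta)}1_{\{r\ge(l-1)\tau\}}\Big(1-\frac r\theta\Big)^{1-n/2}\mu(dr)\ \Phi_j(t)\\&\le A^{2l+5}(l+1)e^{-\Lambda(l-1)}\kappa\,\Phi_j(t).\end{aligned}$$
By (17) and the choice of $\Lambda$,
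$$R_j\Phi_j\le c_l\Phi_i\ \text{ on }I_i,\qquad c_l:=4A^7(l+1)2^{-l}\kappa .$$
Put $c'=\sum_{l\ge1}c_l$. Then $c_0+c'=16A^7\kappa\le\frac13$.

For $j<i$ we know that $|w|\le\frac32\Phi_j$ on $I_j$. So (18) gives
$$|w|\le(1+\tfrac32c')\Phi_i+R_i|w|\quad\text{on }I_i .$$
Iterate this inequality. Since $R_i^N|w|\to0$ by (11), we obtain
$$|w|\le\frac{1+\frac32c'}{1-c_0}\,\Phi_i\le\tfrac32\Phi_i\quad\text{on }I_i.$$
Substituting in (18) gives $|w-\Phi_i|\le\frac32(c_0+c')\Phi_i\le\frac12\Phi_i$. This proves (16). ∎

**End of the proof of Theorem 2.** In (10) we have $h_1-h_2\ge0$ and $f\ge0$. Put $f_N=f\wedge N$ and
$$w_N(t)=w^{T,h_1-h_2}(t)+\int_t^Tw^{S,f_N(S)}(t)\,dS .$$
The series for (15) shows that the integrand is jointly Borel and bounded. By Lemma 7, $w_N\ge0$. By Fubini's theorem, $w_N$ solves (10) with $f_N$ in place of $f$.

Since $Vf_N\uparrow Vf\in\mathcal B$, dominated convergence in (12) gives $w_N\to w$ pointwise. Hence $u_1-u_2=w\ge0$. ∎

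## 6. Proof of Theorem 3(b)

Put $B=A^{1+T}$, $\lambda_+=1/\alpha$ and $\lambda_-=\alpha$. Define
$$V_\pm v(t)=B^{\pm1}\int_t^TH_{\lambda_\pm(s-t)}v(s)\,ds .$$
By (13), every linearization satisfies $V_-\le V\le V_+$.

Since $n\ge4$ and $G_a(0)=(2\pi a)^{-n/2}$, we have, as $\eta\downarrow0$,
$$J(\eta):=\int_0^1a\,G_{a+\eta}(0)\,da\to\infty,\qquad \int_0^Ta^2G_{a+\eta}(0)\,da=o(J(\eta)). \tag{19}$$
The second assertion holds because the integral is at most $\delta J(\eta)+C_\delta$ for each $\delta\in(0,1)$.

**Step 1: linearization around an arbitrary smooth function.** Fix a smooth, compactly supported function $u$ on $[0,T]\times\mathbb R^n$. Put
$$f_0=-\partial_tu-Lu-g(t,x,u,\nabla u\,\sigma,\mathcal Mu)\in\mathcal B .$$
By Itô's formula, $u$ is the solution with data $(g+f_0,u(T))$, and we may take $\zeta=\nabla u\,\sigma$.

Let $f\ge0$ be bounded and Borel. Let $u^\varepsilon$ be the solution with data $(g+f_0+\varepsilon f,u(T))$. Order preservation gives $w^\varepsilon=(u^\varepsilon-u)/\varepsilon\ge0$. In (9), choose
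$$D^\varepsilon=\int_0^1\nabla_qg\big(t,x,u,\nabla u\,\sigma,\mathcal Mu+\lambda\varepsilon\mathcal Mw^\varepsilon\big)\,d\lambda .$$
By (12),
$$w^\varepsilon=\sum_{j\ge0}(V^\varepsilon K^\varepsilon)^jV^\varepsilon f .$$
This is bounded uniformly in $\varepsilon$. Hence $\gamma^\varepsilon$ converges pointwise to
$$\gamma(t,x,r)=D(t,x)\cdot\frac{dM}{d\mu}(r),\qquad D=\nabla_qg(t,x,u,\nabla u\,\sigma,\mathcal Mu).$$

Let $K^\pm$ be the operator $K$ with $\gamma$ replaced by its positive or negative part $\gamma^\pm$. In the inequality $w^\varepsilon\ge0$, isolate the negative part of the term $j=1$ and use $V_-\le V^\varepsilon\le V_+$. Letting $\varepsilon\to0$, dominated convergence gives
$$V_-K^-V_-f\le V_+K^+V_+f+V_+f+\sum_{j\ge2}(V_+\bar K)^jV_+f. \tag{20}$$

**Step 2: concentrating the source.** Fix $x_0$. Take nonnegative $\phi,\chi\in C_c(0,T)$, extended by zero, with $\max\operatorname{supp}\phi<\min\operatorname{supp}\chi$. Choose
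$$f(s,x)=\chi(s)\,G_\eta(x-x_0).$$
We evaluate (20) at $(t,x_0)$, integrate against $\phi(t)\,dt$, divide by $J(\eta)$, and let $\eta\downarrow0$.

The term $V_+f(t,x_0)$ is bounded on $\operatorname{supp}\phi$, uniformly in $\eta$, because the two supports are separated.

The term of index $j\ge2$ contains $j+1$ heat operators. Integrating over their durations, with $a$ denoting the total duration, gives
$$(V_+\bar K)^jV_+f(t,x_0)\le B^{j+1}\|\mu\|^j\|\chi\|_\infty\int_0^T\frac{a^j}{j!}\,G_{a+\eta}(0)\,da .$$
By (19), the sum over $j\ge2$ is $o(J(\eta))$.

The two remaining integrals, $\int\phi(t)\,V_\pm K^\pm V_\pm f(t,x_0)\,dt$, equal
$$B^{\pm2}\int_0^T\!ds\int_{(0,T-s)}\!\mu(dr)\int\phi(s-a)\,\chi(s+r+a')\,\gamma^\pm(s,x_0+\xi,r)\,d\pi^\pm_\eta ,$$
where
$$d\pi_\eta^\pm=G_{\lambda_\pm a}(\xi)\,G_{\lambda_\pm a'+\eta}(\xi)\,da\,da'\,d\xi\quad\text{on }(0,T)^2\times\mathbb R^n .$$
The total mass of $\pi^\pm_\eta$ is
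$$\int_0^T\!\!\int_0^TG_{\lambda_\pm(a+a')+\eta}(0)\,da\,da'=\lambda_\pm^{-2}J(\eta)+O(1).$$
For each $\delta>0$, the mass of $\{a+a'\ge\delta\}$ stays bounded as $\eta\downarrow0$. So does the mass of $\{|\xi|\ge\delta\}$, because $\sup_aG_a(\xi)\le C|\xi|^{-n}$. Thus $\pi_\eta^\pm/J(\eta)$ converges weakly to $\lambda_\pm^{-2}$ times the unit mass at the origin.

The function $\gamma$ is bounded and continuous in $x$. Dominated convergence in $(s,r)$ now gives
$$\int_0^T\!\!\int_{(0,T-s)}\phi(s)\chi(s+r)\,\big(C_1\gamma^+-\gamma^-\big)(s,x_0,r)\,\mu(dr)\,ds\ge0, \tag{21}$$
with $C_1=B^4\alpha^4$.

**Step 3: the sign of $\gamma$.** Push the signed measure $(C_1\gamma^+-\gamma^-)(s,x_0,r)\,\mu(dr)\,ds$ forward by the injective map $(s,r)\mapsto(s,s+r)$. The result is a finite signed measure on the triangle $\{0<s<s'<T\}$.

By (21) and bounded convergence, it is nonnegative on each half-open rectangle whose closure lies in the triangle. Every open subset of the triangle is a countable disjoint union of such rectangles. By regularity, the measure is nonnegative.

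Thus $\gamma^-\le C_1\gamma^+$ almost everywhere. Since $\gamma^+\gamma^-=0$, we get $\gamma^-=0$ almost everywhere. In other words, for almost every $s$,
$$D(s,x_0)\cdot M\ \text{ is a nonnegative measure on }(0,T-s). \tag{22}$$
The map $s\mapsto\mathcal Mu(s,x_0)$ is right-continuous, and hence so is $s\mapsto D(s,x_0)$. Taking limits from the right extends (22) to every $s\in[0,T)$.

**Step 4: varying $u$.** Fix $t<T$ and $x,y,z$. Let $E_t\subset\mathbb R^k$ be the space of vectors $\int_{(0,T-t)}\psi\,dM$ with $\psi$ bounded and Borel. The functions $\psi\in C_c^\infty(0,T-t)$ give a dense subspace of $E_t$. Since $E_t$ is finite-dimensional, they give all of it.

Let $q\in E_t$. Since $\sigma$ is invertible, we can choose $u$ with $u(t,x)=y$ and $(\nabla u\,\sigma)(t,x)=z$. Adding a smooth function supported at times later than $t$, we can also arrange that $\mathcal Mu(t,x)=q$. Then (22) says that
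$$\nabla_qg(t,x,y,z,q)\cdot M\ge0\quad\text{on }(0,T-t),\qquad\text{for all }q\in E_t .$$
For $\psi_1\ge\psi_0$, put $q_\lambda=\int_{(0,T-t)}(\psi_0+\lambda(\psi_1-\psi_0))\,dM\in E_t$. Then
$$g(t,x,y,z,q_1)-g(t,x,y,z,q_0)=\int_0^1\!\!\int_{(0,T-t)}(\psi_1-\psi_0)(r)\,\nabla_qg(t,x,y,z,q_\lambda)\cdot M(dr)\,d\lambda\ge0 .$$
So $(g,M)$ is monotone. ∎

## 7. Proof of Theorem 4

**(i) implies (ii).** Take $\tau=1$. If $|M|\le\varepsilon\nu$, then $\kappa$ is at most $\varepsilon e^{\Lambda T}$ times the supremum in (i). Theorem 2 applies when $\varepsilon$ is small.

**(ii) implies (iii).** Compare with the zero solution.

**(iii) implies (i).** Use (12) with $c=\beta=0$, $h_1=G_\eta$ and $u_2=0$. With $\bar K$ defined by the measure $\nu$, it reads
$$u=\sum_{j\ge0}(-\varepsilon)^j(V\bar K)^jQ_{\cdot,T}G_\eta .$$
Evaluate at $(T-\theta,0)$. In the $j$-th term, the total delay $r$ is integrated against the convolution power $\nu^{*j}$. The $j+1$ diffusion times sum to $\theta-r$, and they range over a simplex of volume $(\theta-r)^j/j!$.

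We have $G_{a/\alpha+\eta}(0)\le G_{a+\eta}(0)\le G_{\alpha a+\eta}(0)$. So (13) and $u(T-\theta,0)\ge0$ give
$$\begin{aligned}&\varepsilon B^{-2}\int_{(0,\theta)}(\theta-r)\,G_{\theta-r+\eta}(0)\,\nu(dr)\\&\qquad\le B\,G_\theta(0)+\sum_{j\ge2}\frac{\varepsilon^jB^{j+1}}{j!}\int_{(0,\theta)}(\theta-r)^jG_{\theta-r+\eta}(0)\,\nu^{*j}(dr).\end{aligned} \tag{23}$$

Suppose $n\le3$. For $j\ge2$ we have $(\theta-r)^jG_{\theta-r+\eta}(0)\le\theta^jG_\theta(0)$. Divide (23) by $G_\theta(0)$ and let $\eta\downarrow0$. Monotone convergence gives
$$\theta^{n/2}\int_{(0,\theta)}(\theta-r)^{1-n/2}\nu(dr)\le\varepsilon^{-1}B^3e^{\varepsilon BT\|\nu\|},$$
which is (i).

Suppose $n\ge4$. Integrate (23) over $\theta\in(\delta,T)$, where $0<\delta<T/2$. By (19), the right side becomes $o(J(\eta))$. The left side becomes at least
$$\varepsilon B^{-2}\,\nu([\delta,T-\delta])\,\big(J(\eta)-O(1)\big).$$
Hence $\nu([\delta,T-\delta])=0$ for every $\delta$. So $\nu=0$, and (i) holds. ∎

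## 8. Examples and limits

In the first three examples we assume (E). The generator is any $g$ as in (A), and $M$ may have any sign. Under (C), Theorem 1(c) turns each positive conclusion into a comparison principle for viscosity sub- and supersolutions.

**Short horizons, $n\le3$.** Let $\mu(dr)\le C_0r^{-\delta}dr$ with $0\le\delta<1$, and let $T\le1$. Taking $\tau=T$ gives
$$\kappa\le e^\Lambda C_0T^{2-\delta}\int_0^1s^{-\delta}(1-s)^{1-n/2}ds .$$
So comparison holds for small $T$.

**Fading memory, $n\le3$.** Let $\mu(dr)\le\omega^2e^{-\lambda r}dr$ with $\omega>0$ and $\lambda\ge2\Lambda$. Take $\tau=2\Lambda/\lambda$. Splitting the integral at $\theta/2$ gives
$$\int_0^\theta e^{-\lambda r/2}(1-r/\theta)^{-1/2}dr\le5/\lambda ,$$
so $\kappa\le10\Lambda\omega^2/\lambda^2$. Comparison therefore holds **for every $T$** once $\lambda\ge C(n,\ell)(1+\omega)$.

Linear growth in $\omega$ is necessary. Take $g=q$, $h=1$ and $M=-\omega^2e^{-\lambda r}dr$. Then $y(\theta)=u(T-\theta,x)$ solves $y''+\lambda y'+\omega^2y=0$ with $y(0)=1$. It changes sign if $\lambda<2\omega$ and $T$ is large.

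**A single delay.** Let $M=-\varepsilon\delta_{r_0}$ with $r_0\le1$ and $r_0<T$. For $n\le2$, taking $\tau=r_0$ shows that comparison holds on every horizon if $\varepsilon r_0\le\varepsilon_0e^{-\Lambda}$. For $n\ge3$ and $g=q$, Theorem 4 shows that it fails for every $\varepsilon>0$.

**The setting of [1] with constant $\sigma\ne0$.** Here $d=1$ and $b=0$, so (2) splits into separate problems on the lines $x+\mathbb R\sigma$. Each of them satisfies (E) with $n=1$. Thus, in any ambient dimension, [1, Theorem 4.3] holds for small $T$ without its sign and monotonicity assumptions.

**Ellipticity cannot be dropped from Theorem 2.** Let $n=1$ and $b=0$. Let $\sigma(t)\not\equiv0$ be continuous and supported in $[T/3,2T/3]$. Take $g=q$, $M=-\varepsilon\,dr$ and $h=1_{\{0\}}$. In the series (12) for $u(0,0)$, the term $j=0$ vanishes. In the term $j=1$, the rests that cover $[T/3,2T/3]$ leave the particle at $0$. Hence
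$$u(0,0)\le-\varepsilon T^2/9+O(\varepsilon^2)<0$$
for all small $\varepsilon>0$.

The constants $\Lambda$ and $\varepsilon_0$ are not claimed to be optimal. I have not extended the classical regularity result [1, Theorem 5.2]. Under (A) and (C), however, Theorem 1(b) shows that every classical solution of polynomial growth is given by (2).
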